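\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{The price of stable model selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A selected model can change abruptly when the data change slightly, and the usual remedy is to randomize the fit. Particular remedies are known to be stable, but how much accuracy must stability cost? Here, we answer this question for penalized least squares with an arbitrary model class and penalty, convex or not. Among all randomized rules whose selection probabilities are $1/\tau$-Lipschitz in the responses on the probit scale, the smallest expected increase in the fitting criterion is $\tau^2\df/2+o(\tau^2)$, where $\df$ is the degrees of freedom of the original procedure. Adding Gaussian noise to the responses attains this price. Under the weaker requirement that the probabilities themselves be Lipschitz, no rule improves on it by more than a factor $6/\pi$. We also find the exact price when perturbations are measured in any other norm, and a randomization that attains it. For Gaussian data and Euclidean perturbations, we determine the price up to a universal constant for every $\tau$, every mean and every dimension. The results apply to the lasso, local distillation and best subset selection.
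\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider an analyst who has responses $y\in\R^n$ and picks a model by minimizing a criterion: a lasso fit, a best subset of features, or a penalized regression tree. Conclusions read from this model are hard to trust if a small change in $y$ can overturn them \citep{breiman}. A common response is to randomize the fit and report how often each conclusion recurs. In local distillation, for example, \citet{craig} add Gaussian noise of size $\tau$ to a weighted lasso problem. They prove that the feature-selection probabilities have sensitivity of order $1/\tau$, and they increase $\tau$ until accuracy begins to suffer.

Guarantees of this kind describe one method. They do not say whether its loss of accuracy is necessary, or whether a different randomization could give the same stability at much lower cost. The competitors are many: a rule may use any noise distribution, adapt it to the data, shrink the fit, or sample from models that are never optimal.

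Here, we optimize over all such rules. We call a rule \emph{$\tau$-stable} if changing the responses by a distance $d$ moves the probit of every selection probability by at most $d/\tau$. Its \emph{regret} is the expected increase in the analyst's criterion. Our main result is that, as $\tau\to0$,
\begin{equation}
\label{eq:law}
\text{smallest regret of a $\tau$-stable rule}\;=\;\frac{\tau^2}{2}\times\text{degrees of freedom}\;+\;o(\tau^2).
\end{equation}
Thus the quantity that measures a procedure's optimism also measures the cost of stabilizing it. Gaussian randomization attains \eqref{eq:law} for every selection problem, with no knowledge of the distribution of the data.

As a running example, take $1000$ orthonormal features and a response that is standard Gaussian noise. With threshold $2$, the lasso and best subset selection choose the same features, $45.5$ of them on average. Their prices differ. To first order, stabilizing the lasso costs $22.8\,\tau^2$, while stabilizing best subset selection costs $130.7\,\tau^2$. Of the latter, $108.0\,\tau^2$ is spent on the choice of the subset alone.

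We prove three things: (1) the exact price of stability, for any selection problem and any norm on perturbations \textit{(Section~\ref{sec:exact})}; (2) a nonasymptotic version in the Euclidean norm, with constants that depend on neither the dimension nor the problem \textit{(Section~\ref{sec:highdim})}; and (3) explicit forms for the lasso, local distillation and subset selection \textit{(Section~\ref{sec:examples})}.

\section{Stable selection}
\label{sec:setting}

\subsection{Selection problems and stable rules}

Let $a$ range over a standard Borel space of candidate models. Model $a$ receives the score
\[
\ell_a(y)=\ip{\theta(a)}{y}-c(a),\qquad\text{and we write}\qquad F(y)=\sup_a\ell_a(y),
\]
where $\theta(a)\in\R^n$ and $c(a)\in\R$ are measurable. The unrandomized procedure returns a maximizer $\hat a(y)$, and we set $\hat\theta(y)=\theta(\hat a(y))$. We write $|\cdot|$ for the Euclidean norm. The leading case is penalized least squares,
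\begin{equation}
\label{eq:pls}
\min_a\ \tfrac12|y-\theta(a)|^2+\operatorname{pen}(a),\qquad \operatorname{pen}\ge0,
\end{equation}
where $\theta(a)$ is the vector of fitted values and $c(a)=|\theta(a)|^2/2+\operatorname{pen}(a)$. Neither the model class nor the penalty need be convex.

A \emph{rule} $Q$ is a Markov kernel: given $y$, it draws a model from $Q_y$. Its regret at $y$ and its expected regret are
\[
r_Q(y)=\int\{F(y)-\ell_a(y)\}\,Q_y(da),\qquad R(Q)=\E\,r_Q(y).
\]
For \eqref{eq:pls}, $r_Q(y)$ is the expected excess of the penalized loss over its minimum.

Fix a norm $\norm{\cdot}$ for perturbations, and let $\Phi$ be the standard normal distribution function. The rule is \emph{$\tau$-stable} if, for every event $E$ and all $y,y'$,
\begin{equation}
\label{eq:probit}
\Phi^{-1}(Q_{y'}(E))\le\Phi^{-1}(Q_y(E))+\norm{y-y'}/\tau .
\end{equation}
The event might be that feature $j$ is selected, or that its coefficient is positive. The rule is \emph{additively $\tau$-stable} if, for every $E$ and all $y,y'$,
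\begin{equation}
\label{eq:additive}
|Q_y(E)-Q_{y'}(E)|\le\frac{\norm{y-y'}}{\tau\sqrt{2\pi}} .
\end{equation}
Since $\Phi'\le1/\sqrt{2\pi}$, \eqref{eq:probit} implies \eqref{eq:additive}. The probit scale asks in addition that a rare conclusion not become common too quickly. The Euclidean norm describes a diffuse change in the responses. Stability in the $\ell_1$ norm is equivalent to stability under changes to one response at a time.

\subsection{Gaussian randomization}

\emph{Gaussian randomization} is the rule $G_\tau$ that returns $\hat a(y+\tau\omega)$ with $\omega\sim N(0,I)$. For other norms, we shape the noise. Let $\norm{\cdot}_*$ be the dual norm, and define the set of symmetric matrices
\[
\cS=\{\Sigma: w^\top\Sigma w\ge\norm{w}_*^2\ \text{for all }w\}
=\{\Sigma\succ0: u^\top\Sigma^{-1}u\le\norm{u}^2\ \text{for all }u\}.
\]
These are the covariances whose ellipsoids contain the unit ball of $\norm{\cdot}$. The set $\cS$ is closed and convex. It contains $b^2I$, where $b=\max_{\norm{u}=1}|u|$. Algorithm~\ref{alg:main} spends a small part of its stability budget on choosing a member of $\cS$ that suits the data.

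\begin{algorithm}[t]
\caption{Adaptive Gaussian randomization}
\label{alg:main}
\textbf{Input:} responses $y$; radius $\tau$; fraction $\eta\in(0,1)$; bounded continuous map $\Sigma:\R^n\to\cS$.
\begin{enumerate}
\item \textbf{Draw a pilot:} $x=y+\tau b\,\eta^{-1/2}\omega_0$, with $\omega_0\sim N(0,I)$.
\item \textbf{Draw shaped noise:} $\xi\sim N\bigl(0,\tau^2\Sigma(x)/(1-\eta)\bigr)$.
\item \textbf{Select:} return $\hat a(y+\xi)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Stability of Gaussian randomization]
\label{lem:stable}
Algorithm~\ref{alg:main} is $\tau$-stable. In the Euclidean norm, so is $G_\tau$.
\end{lemma}

\section{Related work}
\label{sec:related}

\noindent\textbf{Stability of selection.}
\citet{breiman} studied the instability of subset selection, and \citet{xu} showed a conflict between sparsity and uniform stability. Stability selection \citep{meinshausen} and bagging \citep{soloff} stabilize a procedure by resampling. Our starting point is \citet{craig}, whose analysis of Gaussian randomization rests on \eqref{eq:additive}. On the side of lower bounds, \citet{chakraborty} find minimax rates under stability constraints for mean estimation and nonparametric regression, and \citet{epasto} study optimal Lipschitz rules for choosing the largest of $n$ numbers.

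\noindent\textbf{Privacy and smoothing.}
Condition \eqref{eq:probit} is Gaussian differential privacy \citep{drs} with a parameter proportional to distance. It also underlies certified robustness \citep{cohen}. Gaussian randomization is a form of objective perturbation \citep{chaudhuri}, and its regret has been bounded above by Hessians and Gaussian widths \citep{abernethy,talwar}. The closest optimality results concern the release of a vector. There, Gaussian noise is optimal among additive mechanisms in high dimensions \citep{dsz,wei}, and nearly optimal among unbiased mechanisms \citep{nikolov}. Our functional $\psi$ below is a weighted version of the squared factorization norm in \citet{edmonds} and \citet{nikolov}, and we use their idea of deducing a matrix bound from one-dimensional bounds.

Our results differ from these in three ways. First, the competing rules need be neither additive nor unbiased. Second, the problem is arbitrary, so the procedure being stabilized may be discontinuous. Third, we obtain the exact constant for each problem and each distribution of the data.

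\noindent\textbf{Degrees of freedom.}
The covariance definition of degrees of freedom is classical \citep{ye,efron}. \citet{tib15} isolated the part due to model search, and \citet{mikkelsen} expressed that part as a boundary integral. To our knowledge, neither quantity has been identified before as the optimal cost of stability.

\section{Theoretical analysis of the price of stability}
\label{sec:theory}

\subsection{Notation and preliminaries}

\begin{assumption}[Linear growth]
\label{as:growth}
The maximizer $\hat a(y)$ exists and is measurable, and $|\hat\theta(y)|\le C(1+|y|)$ for some $C$.
\end{assumption}

\begin{assumption}[Continuous responses]
\label{as:density}
The vector $y$ has a continuous density $\rho$, and $\rho(y)\le C(1+|y|)^{-n-1}$ for some $C$.
\end{assumption}

For \eqref{eq:pls}, the growth bound is automatic, by comparison with any fixed model. Assumption~\ref{as:density} allows dependent and non-Gaussian responses.

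The function $F$ is convex, and $\nabla F=\hat\theta$ almost everywhere. Its distributional Hessian $D^2F$ is therefore a positive semidefinite matrix of measures. It records both the smooth variation of $\hat\theta$ and its jumps. Let $\Delta F$ be its trace, and write $D^2F=M(y)\,\Delta F$, where $M(y)\succeq0$ has trace one. The \emph{degrees of freedom} are
\[
\df=\int\rho\,d\Delta F .
\]
When $y\sim N(\mu,\sigma^2I)$ we write $\df(\mu,\sigma)$. Integration by parts then gives the usual formula $\df(\mu,\sigma)=\sigma^{-2}\sum_i\operatorname{Cov}(\hat\theta_i(y),y_i)$. For a general norm, define
\[
\psi(M)=\inf_{\Sigma\in\cS}\tr(M\Sigma),\qquad \Gamma=\int\rho\,\psi(M)\,d\Delta F .
\]
Testing $\Delta F$ against a cutoff function shows that a ball of radius $t$ about the origin has mass $O((1+t)^n)$. Hence $(1+|y|)^{-n-1}$ is $\Delta F$-integrable, and $\df$ and $\Gamma$ are finite.

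\subsection{The exact price of stability}
\label{sec:exact}

\begin{theorem}[Exact price]
\label{thm:exact}
Let Assumptions~\ref{as:growth} and~\ref{as:density} hold, and let $\norm{\cdot}$ be any norm.
\begin{enumerate}
\item[(a)] Over $\tau$-stable rules,
\[
\lim_{\tau\to0}\ \tau^{-2}\inf_Q R(Q)=\frac{\Gamma}{2}.
\]
For every $\varepsilon>0$, Algorithm~\ref{alg:main} with suitable $\eta$ and $\Sigma(\cdot)$ has $\lim_{\tau\to0}\tau^{-2}R\le\Gamma/2+\varepsilon$.
\item[(b)] Over additively $\tau$-stable rules,
\[
\liminf_{\tau\to0}\ \tau^{-2}\inf_Q R(Q)\ge\frac{\pi}{6}\cdot\frac{\Gamma}{2}.
\]
The constant $\pi/6$ is attained when $n=1$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:main} contains the proof. Its main step is a lower bound on the regret, viewed as a measure on $\R^n$ (Appendix~\ref{app:local}). Where $F$ has a second derivative, a stable rule must make an estimation error in every direction. On the singular part of $D^2F$, a theorem of \citet{alberti} shows that the curvature has a single direction, so a bound along lines is already sharp.

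In the Euclidean norm, $\cS=\{\Sigma\succeq I\}$ and $\psi(M)=\tr M$. This gives \eqref{eq:law}.

\begin{corollary}[Efficiency of Gaussian randomization]
\label{cor:euclid}
In the Euclidean norm, under Assumptions~\ref{as:growth} and~\ref{as:density},
\[
\lim_{\tau\to0}\tau^{-2}\inf_{Q\ \tau\text{-stable}}R(Q)=\lim_{\tau\to0}\tau^{-2}R(G_\tau)=\frac{\df}{2}.
\]
\end{corollary}

Two points deserve emphasis.
\begin{enumerate}
\item[(i)] The infimum includes rules designed for the true density $\rho$. The rule $G_\tau$ matches them without using $\rho$, so it is first-order optimal for all densities at once.
\item[(ii)] An analyst who requires only \eqref{eq:additive} can save at most a fraction $1-\pi/6<48\%$ of the first-order regret by abandoning Gaussian noise.
\end{enumerate}

\subsection{The price in high dimensions}
\label{sec:highdim}

Theorem~\ref{thm:exact} fixes the problem and lets $\tau\to0$. We next allow any $\tau$, at the cost of a universal constant. In this subsection the norm is Euclidean and $y\sim N(\mu,\sigma^2I)$, and we write $R_{\mu,\sigma}$ for the expected regret. Let $K\ge1$ be the constant in the subgaussian comparison theorem, stated as (F4) in Appendix~\ref{app:aux}, and put $\kappa=1/(2K)$. Define
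\[
\Lambda(\tau)=\int_{\sigma^2/\sqrt{\sigma^2+\tau^2}}^{\sigma}s\,\df(\mu,s)\,ds .
\]
As $\tau\to0$, $\Lambda(\tau)=\tau^2\df(\mu,\sigma)/2+o(\tau^2)$.

\begin{theorem}[Dimension-free price]
\label{thm:highdim}
Let $\sigma,\tau>0$, let $Q$ be $\tau$-stable, and draw $a\sim Q_y$. For every convex $f:\R^n\to\R$,
\begin{equation}
\label{eq:cx}
\E f\bigl(\E[y\mid a]\bigr)\le\E f\bigl(\E[y\mid y+\kappa\tau\omega]\bigr).
\end{equation}
Consequently, under Assumption~\ref{as:growth},
\[
\kappa^2\Lambda(\tau)\le\inf_{Q\ \tau\text{-stable}}R_{\mu,\sigma}(Q)\le\Lambda(\tau).
\]
\end{theorem}

Stability only compares two inputs at a time. Inequality \eqref{eq:cx} turns this into a statement about all $n$ directions together: for any score that is affine in $y$, a stable rule does no better than the best use of a noisy copy of $y$.

The rule that attains $\Lambda(\tau)$ shrinks toward $\mu$. Plain Gaussian randomization does not use $\mu$, and it is optimal up to a constant on a neighborhood of every mean. To cover out-of-sample accuracy as well, let
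\[
W_\sigma(Q)=\sup_\mu\ \E\{F(\mu)-\ell_a(\mu)\},\qquad y\sim N(\mu,\sigma^2I),\quad a\sim Q_y .
\]
For \eqref{eq:pls}, this is the worst-case excess of the penalized loss on fresh responses, relative to the best model for the true mean.

\begin{corollary}[Optimality at every radius]
\label{cor:minimax}
Under Assumption~\ref{as:growth}, for all $\mu$, all $\sigma\ge0$ and every $\tau$-stable rule $Q$,
\begin{equation}
\label{eq:localminimax}
R_{\mu,\sigma}(G_\tau)\le\tau^2\df\bigl(\mu,\sqrt{\sigma^2+\tau^2}\bigr)\le16K^2\,\E\,R_{\mu',\sigma}(Q),\qquad \mu'\sim N(\mu,2\tau^2I).
\end{equation}
Moreover, $W_\sigma(G_\tau)\le32K^2\,W_\sigma(Q)$.
\end{corollary}

For example, let $c=0$ and let $\theta(a)$ range over a compact set $T$ with Gaussian width $w(T)=\E\max_{\theta\in T}\ip{\theta}{\omega}$. Then $\df(\mu,\tau)\le\df(0,\tau)=w(T)/\tau$. Taking $\sigma=0$ shows that, for every $T$, the smallest value of $\sup_yr_Q(y)$ over $\tau$-stable rules lies between $\tau w(T)/(16K^2)$ and $\tau w(T)$.

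\begin{remark}
\label{rem:entmax}
These dimension-free bounds fail under \eqref{eq:additive} alone, through a phenomenon found by \citet{epasto}. Let $T$ be the standard basis, so that $w(T)\asymp\sqrt{\log n}$. Select $j$ with probability $u_j^2/\lambda^2$, where $u_j=(y_j-t)_+$ and $t$ solves $|u|=\lambda$ \citep{peters}. The regret is at most $\lambda$. Implicit differentiation gives $dt=\ip{u}{dy}/\sum_ju_j$, so the probabilities change by at most $4|dy|/\lambda$ in $\ell_1$. Hence \eqref{eq:additive} holds with $\lambda=2\sqrt{2\pi}\,\tau$, and the regret is $O(\tau)$.
\end{remark}

\section{Two examples: the lasso and subset selection}
\label{sec:examples}

\subsection{The lasso and local distillation}

Let $\theta(\beta)=X\beta$ and $\operatorname{pen}(\beta)=\lambda\norm{\beta}_1$ with $\lambda>0$. Suppose the columns of $X$ are in general position; there may be more than $n$ of them. Let $\hat E(y)$ be the active set, $\hat k$ its size, and $P(y)$ the projection onto the span of its columns. These columns are linearly independent, and $\hat\theta$ is $1$-Lipschitz with Jacobian $P(y)$ almost everywhere \citep{tt12,tib13}. Thus $D^2F=P(y)\,dy$. Write $\hat h=\max_iP_{ii}(y)$ for the largest leverage.

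\begin{corollary}[Price for the lasso]
\label{cor:lasso}
Under Assumption~\ref{as:density}, $\Gamma=\E\hat k$ in the Euclidean norm. In the $\ell_1$ norm,
\[
\E[\hat k^2]/n\le\Gamma\le\E[\hat k\hat h].
\]
\end{corollary}

In the Euclidean norm, each selected feature costs $\tau^2/2$. In the $\ell_1$ norm, the smallest multiple of the identity in $\cS$ is $I$, which costs the same. Algorithm~\ref{alg:main} reduces this cost by the factor $\hat h$, which is of order $\hat k/n$ when leverages are balanced.

Local distillation has this form when the teacher is pretrained and the similarity weights $S_i$ and tuning parameters are fixed. The input is the vector $(\sqrt{S_i}\,y_i)_{i\le n}$, and the teacher's pseudo-observation is part of the penalty. With the lasso penalty, and an augmented design in general position, $D^2F$ is the leading $n\times n$ block of a projection of rank $\hat k$. Hence $\E\hat k-1\le\df\le\E\hat k$. The randomization of \citet{craig}, with the pseudo-observation left unperturbed, is $G_\tau$. It is therefore first-order optimal in the Euclidean norm of this input.

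For the lasso, a dimension-free lower bound survives under additive stability, despite Remark~\ref{rem:entmax}. It counts the features that recur across refits.

\begin{proposition}[Cost of stably selected features]
\label{prop:lasso}
Let the norm be Euclidean, $y\sim N(\mu,\sigma^2I)$ and $s=\tau/100\le\sigma$. Put $\pi_j(x)=\PP\{j\in\hat E(x+s\omega)\}$. Every additively $\tau$-stable rule for the lasso satisfies
\[
R(Q)\ge\frac{s^2}{40}\,\E\,\#\{j:\pi_j(x)\ge0.9\},\qquad x\sim N(\mu,(\sigma^2-s^2)I).
\]
\end{proposition}

\subsection{Subset selection}

Let $S$ range over a finite family of feature sets with distinct column spaces, projections $P_S$ and penalties $\lambda_S\ge0$. A model is a set $S$ together with fitted values in its column space. Then
\[
F(y)=\max_SF_S(y),\qquad F_S(y)=\tfrac12|P_Sy|^2-\lambda_S .
\]
Let $\hat S$ be the maximizer. The \emph{search degrees of freedom} are $\operatorname{sdf}=\df-\E\tr P_{\hat S}$.

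Often only the selected set needs to be stable, and the coefficients are then refitted by least squares on $y$. A rule that draws $S$ from $Q_y$ has refitted regret $R^\circ(Q)=\E\{F(y)-F_S(y)\}$.

\begin{corollary}[Price of the model search]
\label{cor:subset}
In the Euclidean norm, under Assumption~\ref{as:density},
\[
\lim_{\tau\to0}\tau^{-2}\inf_{Q\ \tau\text{-stable}}R^\circ(Q)=\frac{\operatorname{sdf}}{2},
\]
and selecting $\hat S(y+\tau\omega)$ attains the limit. Suppose also that $\Delta F$ gives no mass to points where three or more sets are optimal. Then the limit is unchanged if \eqref{eq:probit} is required only for the feature-selection events $\{j\in S\}$.
\end{corollary}

In the example of Section~\ref{sec:intro}, each feature contributes $2\Phi(-2)$ to the degrees of freedom of both procedures. Hard thresholding also jumps by $2$ at each of $\pm2$, which adds $4\Phi'(2)$ per feature. Multiplying by $1000\,\tau^2/2$ gives the prices quoted there.

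\section{Discussion}
\label{sec:discussion}

Degrees of freedom set the rate at which accuracy is exchanged for stability. For Euclidean perturbations, Gaussian randomization already achieves this rate, so the way to make stability cheaper is to change the procedure being stabilized. For changes to single responses, there is a further gain from shaping the noise to the fitted model.

The results have limits. Regret is measured in the fitting criterion, and randomization may well reduce prediction error at a particular mean; our out-of-sample statement is a worst-case one. Except in Corollary~\ref{cor:subset}, stability is required of all events. For local distillation we have not treated weights or teachers that depend on the responses.

Two questions remain open. The first is the nonasymptotic price in norms other than the Euclidean norm. The second is the nonasymptotic price under additive stability, which by Remark~\ref{rem:entmax} must be governed by a smaller quantity than $\Lambda(\tau)$.

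\appendix

\section{Details of theoretical results}

The published results that we use are stated as (F1)--(F4) in Appendix~\ref{app:aux}. Throughout, $\gamma_S$ is the density of $N(0,S)$, and $g\sim N(0,I)$.

\subsection{Proof of main results}
\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $d=\norm{y-y'}/\tau$. Since $b^2I\in\cS$, the two pilots are $\sqrt\eta\,d$-close in the sense of (F1). Given the pilot, the two noisy responses are $\sqrt{1-\eta}\,d$-close, because $\Sigma(x)\in\cS$. Composition and post-processing show that the outputs are $d$-close, which is \eqref{eq:probit}. The argument for $G_\tau$ has only one stage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:euclid}]
\emph{Lower bounds.} Take $\tau_m\to0$ and rules $Q^m$ along which $\tau_m^{-2}R(Q^m)$ tends to the lower limit in question. We may assume that this limit is finite. The measures $\nu_m=\tau_m^{-2}r_{Q^m}(y)\,dy$ are then locally bounded on the open set $\Omega=\{\rho>0\}$. A subsequence converges vaguely on $\Omega$ to a Radon measure $\nu$. By Proposition~\ref{prop:local}, $\nu\ge(v/2)\psi(M)\Delta F$, with $v=1$ in case (a) and $v=\pi/6$ in case (b). Testing against $\rho$ times an increasing sequence of cutoff functions gives
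\[
\lim_m\int\rho\,d\nu_m\ge\int_\Omega\rho\,d\nu\ge v\Gamma/2 .
\]

\emph{Upper bound.} Let $\Sigma_1,\Sigma_2,\dots$ be dense in $\cS$. By dominated convergence,
\[
\int\rho\,\min_{k\le N}\tr(M\Sigma_k)\,d\Delta F\ \downarrow\ \Gamma\qquad(N\to\infty).
\]
Fix a large $N$. The minimizing $\Sigma_k$ is a measurable function of $y$. Approximate it in $L^1(\rho\,\Delta F)$ by a continuous function, and project that function onto the compact convex set $\operatorname{conv}\{\Sigma_1,\dots,\Sigma_N\}\subset\cS$. This gives a bounded continuous $\Sigma(\cdot)$ with $\int\rho\tr(M\Sigma)\,d\Delta F$ as close to $\Gamma$ as we wish. Lemmas~\ref{lem:stable} and~\ref{lem:gauss}, with $\eta$ small, complete part (a). The statement on $G_\tau$ in Lemma~\ref{lem:gauss} completes Corollary~\ref{cor:euclid}.

\emph{Sharpness in (b).} For $n=1$, rescale so that $\norm{\cdot}=|\cdot|$. Return $\hat a(y+\xi)$, with $\xi$ uniform on a centered interval of length $\tau\sqrt{2\pi}$. This rule satisfies \eqref{eq:additive}. It returns supporting lines of $F$, so identity \eqref{eq:kinks} below gives
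\[
R=\iint\rho(z+s)\,|s|\,\PP(\xi>|s|)\,ds\,F''(dz)=\tfrac12\E[\xi^2]\,(\df+o(1)).
\]
Finally, $\E[\xi^2]=\pi\tau^2/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:highdim}]
Put $u=\kappa^2\tau^2$ and $s^2=2u\sigma^2/(\sigma^2+2u)<\sigma^2$. Write $y=x+sg$, with $x\sim N(\mu,(\sigma^2-s^2)I)$ independent of $g$. Let $Z=\E[g\mid x,a]$. By Lemma~\ref{lem:subg}, conditionally on $x$, the vector $\tau Z/s$ satisfies the hypothesis of (F4). Jensen's inequality and (F4) give
\[
\E f(\E[y\mid a])\le\E f(x+sZ)\le\E f(x+Ks^2\tau^{-1}g).
\]
The last argument is Gaussian with mean $\mu$. Since $K^2/\tau^2=1/(4u)$, its coordinate variance is
\[
\sigma^2-s^2+\frac{s^4}{4u}=\frac{\sigma^4(\sigma^2+3u)}{(\sigma^2+2u)^2}\le\frac{\sigma^4}{\sigma^2+u}.
\]
The right side is the coordinate variance of $\E[y\mid y+\kappa\tau\omega]$, which is also Gaussian with mean $\mu$. This proves \eqref{eq:cx}.

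Let $\Psi(t)=\E F(\mu+tg)$. It is convex and nondecreasing for $t\ge0$, with $\Psi'(t)=t\df(\mu,t)$ for $t>0$. Hence
\[
\Lambda(\tau)=\Psi(\sigma)-\Psi(\sigma-\delta(\tau)),\qquad\delta(\tau)=\sigma-\frac{\sigma^2}{\sqrt{\sigma^2+\tau^2}} .
\]
If $R_{\mu,\sigma}(Q)<\infty$, then $\ell_a(y)$ is integrable, and
\[
\E\,\ell_a(y)=\E\,\ell_a(\E[y\mid a])\le\E F(\E[y\mid a]).
\]
So \eqref{eq:cx} gives $R_{\mu,\sigma}(Q)\ge\Lambda(\kappa\tau)$. Now $\delta$ is a concave function of $\tau^2$, and $\Lambda$ is a concave nondecreasing function of $\delta$. Both vanish at zero, so $\Lambda(\kappa\tau)\ge\kappa^2\Lambda(\tau)$.

For the upper bound, the rule $\hat a(\E[y\mid y+\tau\omega])$ is $\tau$-stable by (F1). Its expected score is $\Psi(\sigma-\delta(\tau))$, so its regret is $\Lambda(\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
Put $\sigma_1^2=\sigma^2+\tau^2$ and $\sigma_2^2=\sigma^2+2\tau^2$. The first inequality in \eqref{eq:localminimax} follows by dropping the negative term in \eqref{eq:gaussregret}.

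For the second, $\E R_{\mu',\sigma}(Q)=R_{\mu,\sigma_2}(Q)$. Let $e=\kappa^2\tau^2/\sigma_2^2\le1/8$ and $\sigma_3=\sigma_2/\sqrt{1+e}$. Then $\sigma_3\ge\sigma_1$ and $\sigma_2-\sigma_3\ge\sigma_2e/(2+2e)\ge4\sigma_2e/9$. By \eqref{eq:cx} at noise level $\sigma_2$ and the convexity of $\Psi$,
\[
R_{\mu,\sigma_2}(Q)\ge\Psi(\sigma_2)-\Psi(\sigma_3)\ge\sigma_1\df(\mu,\sigma_1)\,\frac{4\kappa^2\tau^2}{9\sigma_2}\ge\frac{\kappa^2\tau^2}{4}\df(\mu,\sigma_1).
\]
The last step uses $\sigma_2\le\sqrt2\,\sigma_1$. This proves \eqref{eq:localminimax}.

Next let $Q'_\mu=\E\,Q_{\mu+\sigma g}$, so that $W_\sigma(Q)=\sup_\mu r_{Q'}(\mu)$. By (F1), $Q'$ is $s$-stable for $s=\max(\sigma,\tau)$. Put $D(t)=\sup_\mu\df(\mu,t)$. This is nonincreasing in $t$, because $\df(\mu,t)$ is an average of values of $\df(\cdot,t')$ whenever $t'<t$. Applying \eqref{eq:localminimax} to $Q'$ with zero noise gives $s^2D(s)\le16K^2W_\sigma(Q)$. For $Q=G_\tau$ we have $Q'=G_{\sigma_1}$, so $W_\sigma(G_\tau)\le\sigma_1^2D(\sigma_1)\le2s^2D(s)$.
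\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lasso}]
We have $\Gamma=\E\,\psi(P(y))$, which settles the Euclidean case. For the $\ell_1$ norm, $\cS=\{\Sigma\succ0:(\Sigma^{-1})_{ii}\le1\text{ for all }i\}$. If $\Sigma\in\cS$, Cauchy--Schwarz gives
\[
\hat k^2\le\tr(P\Sigma)\tr(P\Sigma^{-1})\le n\tr(P\Sigma).
\]
Conversely, for $\hat k>0$ take $\Sigma^{-1}=(1-\varepsilon)P/\hat h+\varepsilon I$. Then $\Sigma\in\cS$, and $\tr(P\Sigma)\to\hat k\hat h$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lasso}]
Write $y=x+sg$ and condition on $x$ throughout. Let $r$ be the conditional expected regret, which we may assume is finite. The lasso optimality conditions give $r\ge\frac12\E|\theta(a)-\hat\theta(y)|^2$.

Let $J=\{j:\pi_j(x)\ge0.9\}$, and let $U$ be the span of the columns in $J$, with projection $P_U$. Put $\bar P=\E P(y)$. Since $\tr(P(y)P_U)\ge\#(\hat E\cap J)$, we have $\tr(\bar PP_U)\ge0.9\,\#J$. The compression of $\bar P$ to $U$ has at most $\#J$ eigenvalues, all in $[0,1]$. So the number $N$ of them that are at least $1/2$ satisfies $N\ge0.8\,\#J$. Let $\Pi$ project onto their eigenvectors. Stein's identity and the Gaussian Poincar\'e inequality give
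\[
\E\ip{\Pi\hat\theta}{g}=s\tr(\Pi\bar P)\ge sN/2,\qquad\E|\Pi(\hat\theta-\E\hat\theta)|^2\le s^2N .
\]

Let $Z=\E[g\mid a]$, and fix a unit vector $w$. By \eqref{eq:additive}, the function $g\mapsto\E[\operatorname{sign}\ip{w}{Z}\mid g]$ is Lipschitz with constant $2s/(\tau\sqrt{2\pi})<0.008$. Stein's identity then gives $\E|\ip{w}{Z}|\le0.008$. Also $\E\ip{w}{Z}^4\le3$ by Jensen's inequality. By H\"older's inequality, $\E\ip{w}{Z}^2\le0.008^{2/3}\,3^{1/3}<1/16$. Hence $\E|\Pi Z|^2\le N/16$.

Finally, $g-Z$ is orthogonal to functions of $a$, and $\E Z=0$. Therefore
\[
\sqrt{2rN}\ge\E\ip{\Pi(\hat\theta-\theta(a))}{g-Z}=\E\ip{\Pi\hat\theta}{g}-\E\ip{\Pi(\hat\theta-\E\hat\theta)}{Z}\ge\frac{sN}{4}.
\]
Thus $r\ge s^2N/32\ge s^2\,\#J/40$. Average over $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subset}]
The set $N$ of ties is closed and Lebesgue-null, and $D^2F=P_{\hat S}\,dy$ off $N$. Hence $\operatorname{sdf}=\int_N\rho\,d\Delta F$.

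The regret of $G_\tau$ equals the refitted regret of $\hat S(y+\tau\omega)$ plus $\frac{\tau^2}{2}\E|P_{\hat S(y+\tau\omega)}\omega|^2$. The last expectation tends to $\E\tr P_{\hat S(y)}$ by dominated convergence. Corollary~\ref{cor:euclid} gives the upper bound.

For the lower bound, let $r^\circ(y)$ be the refitted regret at $y$. As in the proof of Theorem~\ref{thm:exact}, pass to a vague limit $\nu^\circ$ of $\tau^{-2}r^\circ\,dy$ on $\Omega$. Extend each rule by reporting the fitted values $P_S(y+\tau\eta^{-1/2}\omega)$, with $\omega$ independent of $S$. By (F1) the extended rule is $\tau/\sqrt{1+\eta}$-stable. Its regret is at most $r^\circ+n\tau^2/(2\eta)$. Proposition~\ref{prop:local}, along a further subsequence, gives
\[
(1+\eta)\Bigl(\nu^\circ+\frac{n}{2\eta}\,dy\Bigr)\ge\tfrac12\Delta F .
\]
Restrict to $N$ and let $\eta\to0$. This gives $\nu^\circ\ge\frac12\Delta F$ on $N\cap\Omega$, and the lower bound follows. The same argument works on any open subset of $\Omega$.

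Now suppose that only $\pi_j(y)=Q_y(j\in S)$ is assumed stable, for each $j$. Consider a point at which exactly two sets $S$ and $T$ are optimal, labeled so that some $j$ lies in $S\setminus T$. On a neighborhood of that point, every other set scores below both. On this neighborhood,
\[
r^\circ\ge\pi_j\,(F-F_S)+(1-\pi_j)(F-F_T).
\]
The right side is the refitted regret of a $\tau$-stable rule for the family $\{S,T\}$, whose optimal score equals $F$ there. The preceding paragraph gives $\nu^\circ\ge\frac12\Delta F$ on the part of $N\cap\Omega$ in this neighborhood. Countably many such neighborhoods cover $\Delta F$-almost all of $N$.
\end{proof}

\subsection{A local lower bound on the regret}
\label{app:local}

We treat both notions of stability together. Let $q=\Phi^{-1}$ for \eqref{eq:probit}, and $q(t)=\sqrt{2\pi}\,t$ for \eqref{eq:additive}. In both cases stability reads $q(Q_{y'}(E))\le q(Q_y(E))+\norm{y-y'}/\tau$. Let $\zeta_q=q(U)$, with $U$ uniform on $(0,1)$. Its variance $v$ is $1$ in the first case and $\pi/6$ in the second. Define
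\[
v_L=\inf_{m\in[-\infty,\infty]}\E\min\{(\zeta_q-m)^2,L^2\}\le v .
\]
Near-minimizers stay bounded as $L\to\infty$, so Fatou's lemma gives $v_L\uparrow v$.

The first lemma writes a convex loss as a mixture of two-model problems, as in the mixture representations of scoring functions \citep{ehm}.

\begin{lemma}[Regret along a line]
\label{lem:line}
Let $f:\R\to\R$ be convex, with conjugate $f^*$. Given $t\in\R$, draw a slope $\vartheta$ by a rule that is $\tau$-stable for $q$ and the distance $|t-t'|$. Put $r(t)=\E_t\{f(t)+f^*(\vartheta)-t\vartheta\}$. If $\chi\ge0$ is continuous or is the indicator of an interval, then for every $L>0$,
\[
\int\chi(t)\,r(t)\,dt\ge\frac{\tau^2v_L}{2}\int\ \inf_{|t-z|\le L\tau}\chi(t)\ f''(dz).
\]
\end{lemma}

\begin{proof}
Let $I$ be the interior of the domain of $f^*$. For $\alpha\in I$, let $z(\alpha)$ be the right derivative of $f^*$ at $\alpha$. The map $z$ carries Lebesgue measure on $I$ to $f''$. Choose $\alpha_0\in\partial f(t)$. Then $z(\alpha)\ge t$ for $\alpha>\alpha_0$, and $z(\alpha)\le t$ for $\alpha<\alpha_0$. So, whenever $f^*(\vartheta)<\infty$,
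\begin{align}
f(t)+f^*(\vartheta)-t\vartheta&=\int_{\alpha_0}^{\vartheta}(z(\alpha)-t)\,d\alpha\nonumber\\
&=\int_I\bigl[(z(\alpha)-t)_+\mathbf 1\{\vartheta>\alpha\}+(t-z(\alpha))_+\mathbf 1\{\vartheta\le\alpha\}\bigr]\,d\alpha .
\label{eq:kinks}
\end{align}
If $f^*(\vartheta)=\infty$, the left side is infinite and still bounds the last line.

Fix $\alpha$, and write $z=z(\alpha)$, $p(t)=\PP_t(\vartheta>\alpha)$ and $m=q(p(z))$. For $s>0$, stability gives
\[
p(z-s)\ge\PP(\zeta_q<m-s/\tau),\qquad1-p(z+s)\ge\PP(\zeta_q>m+s/\tau).
\]
The expectation of the integrand in \eqref{eq:kinks}, integrated over $|t-z|\le L\tau$, is therefore at least
\[
\int_0^{L\tau}s\,\PP(|\zeta_q-m|>s/\tau)\,ds=\frac{\tau^2}{2}\E\min\{(\zeta_q-m)^2,L^2\}\ge\frac{\tau^2v_L}{2}.
\]
Multiply by the infimum of $\chi$ on this interval, and integrate over $\alpha$.
\end{proof}

\begin{lemma}[Rank-one curvature]
\label{lem:rankone}
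For every $w$, $\psi(ww^\top)=\norm{w}_*^2$.
\end{lemma}

\begin{proof}
The inequality $\ge$ is the definition of $\cS$. For the converse, let $w\ne0$, and choose $u$ with $\norm{u}=1$ and $\ip{u}{w}=\norm{w}_*$. For any $x$, put $x'=x-\ip{u}{x}w/\norm{w}_*$. For each $\varepsilon>0$ there is a $C_\varepsilon$ such that
\[
\norm{x}_*^2\le(1+\varepsilon)\ip{u}{x}^2+C_\varepsilon|x'|^2\qquad\text{for all }x .
\]
The right side is the quadratic form of some $\Sigma\in\cS$, and $w^\top\Sigma w=(1+\varepsilon)\norm{w}_*^2$.
\end{proof}

We now bound the absolutely continuous and singular parts separately, in the manner of the blow-up method of \citet{fonseca}.

\begin{proposition}[Local lower bound]
\label{prop:local}
Let $\tau_m\to0$, and let $Q^m$ be $\tau_m$-stable for $q$. Suppose that $\tau_m^{-2}r_{Q^m}(y)\,dy$ converges vaguely to a Radon measure $\nu$ on an open set $\Omega$. Then $\nu\ge(v/2)\,\psi(M)\,\Delta F$ on $\Omega$.
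\end{proposition}

\begin{proof}
We drop the index $m$ and write $r$ for the regret. Let $\chi\ge0$ be continuous with compact support in $\Omega$. Decompose $D^2F=H(y)\,dy+M(y)\,\Delta^sF$, with $\Delta^sF$ singular.

\emph{Step 1: the singular part.} Fix $u$ with $\norm{u}=1$. On the line $x+tu$, let $f(t)=F(x+tu)$. Each $\ell_a$ restricts to an affine minorant of $f$ with slope $\vartheta=\ip{\theta(a)}{u}$. Hence $(F-\ell_a)(x+tu)\ge f(t)+f^*(\vartheta)-t\vartheta$. Apply Lemma~\ref{lem:line} and integrate over $x\perp u$. By Fubini's theorem, the measures $f''$ integrate to $u^\top D^2F\,u$, so
\[
\tau^{-2}\int\chi r\,dy\ge\frac{v_L}{2}\int\ \min_{|t|\le L\tau}\chi(y+tu)\ u^\top M(y)u\ \Delta F(dy).
\]
Let $\tau\to0$ and then $L\to\infty$. This gives $\nu\ge(v/2)\,u^\top Mu\,\Delta F$.

By (F3), $M(y)=w(y)w(y)^\top$ for $\Delta^sF$-almost every $y$. Take the supremum over a countable dense set of $u$ in the unit sphere of $\norm{\cdot}$. The density of $\nu$ with respect to $\Delta^sF$ is then at least $(v/2)\norm{w(y)}_*^2$. By Lemma~\ref{lem:rankone},
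\begin{equation}
\label{eq:sing}
\nu\ge(v/2)\,\psi(M)\,\Delta^sF .
\end{equation}

\emph{Step 2: reduction to estimation at a smooth point.} Fix a point $x$ at which the expansion (F2) holds, and write $H=H(x)$. Let $B$ be the closed Euclidean ball of radius $T>Lb$ about the origin. For $h\in B$,
\[
\tau^{-2}(F-\ell_a)(x+\tau h)=k_a(h)+e(h).
\]
Here $k_a$ is a quadratic with Hessian $H$. The remainder $e$ does not depend on $a$, and $\varepsilon_\tau=\sup_B|e|\to0$. In particular, $k_a\ge-\varepsilon_\tau$ on $B$.

Let $h_a$ be the minimizer of $k_a$ on $B$ with least Euclidean norm. First-order optimality gives $k_a(h)\ge\frac12(h-h_a)^\top H(h-h_a)-\varepsilon_\tau$ on $B$. Draw $h$ uniformly from $B$ and $a$ from $Q_{x+\tau h}$. Then
\begin{equation}
\label{eq:est}
\tau^{-2}\,\E\,r(x+\tau h)\ge\tfrac12\tr(HV)-2\varepsilon_\tau,\qquad V=\E(h-h_a)(h-h_a)^\top .
\end{equation}

\emph{Step 3: the error is large in every direction.} Given $w\ne0$, choose $u$ with $\norm{u}=1$ and $\ip{w}{u}=\norm{w}_*$. On a line $h=h_0+tu$,
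\[
\ip{w}{h-h_a}=\norm{w}_*(t-\vartheta),\qquad\vartheta=\ip{w}{h_a-h_0}/\norm{w}_* .
\]
The rule $t\mapsto\vartheta$ is $1$-stable. Apply Lemma~\ref{lem:line} with $f(t)=t^2/2$, for which the regret is $\E(t-\vartheta)^2/2$, and with the indicator of the line's intersection with $B$ as weight. The infimum in that lemma equals one at all points of the ball of radius $T-Lb$. Integrating over $h_0\perp u$ gives
\[
w^\top Vw\ge v'\norm{w}_*^2,\qquad v'=v_L(1-Lb/T)^n .
\]
Thus $V/v'\in\cS$, and so $\tr(HV)\ge v'\psi(H)$.

\emph{Step 4: integration.} By translation invariance of Lebesgue measure,
\[
\int\chi r\,dy\ge\int\ \min_{h'\in B}\chi(x+\tau h')\ \E\,r(x+\tau h)\,dx .
\]
Fatou's lemma, \eqref{eq:est} and Step 3 give $\int\chi\,d\nu\ge(v'/2)\int\chi\,\psi(H)\,dx$. Let $T\to\infty$ and then $L\to\infty$, to obtain $\nu\ge(v/2)\psi(H)\,dy$. This measure and the one in \eqref{eq:sing} are mutually singular, so $\nu$ dominates their sum. Since $\psi$ is positively homogeneous, the sum is $(v/2)\psi(M)\Delta F$.
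\end{proof}

\subsection{Auxiliary results}
\label{app:aux}

\noindent\textbf{(F1) Gaussian differential privacy} \citep{drs}. Call two laws $P,P'$ \emph{$m$-close} if $P'(E)\le\Phi(\Phi^{-1}(P(E))+m)$ for all $E$, and likewise with $P$ and $P'$ exchanged.
\begin{enumerate}
\item[(i)] $N(x,S)$ and $N(x',S)$ are $m$-close with $m^2=(x-x')^\top S^{-1}(x-x')$.
\item[(ii)] Closeness is preserved by applying a common Markov kernel, and by mixing $m$-close pairs with common weights.
\item[(iii)] Suppose that the first stages of two procedures are $m_1$-close, and that given any first output the second stages are $m_2$-close. Then the joint laws are $\sqrt{m_1^2+m_2^2}$-close.
\item[(iv)] If $P,P'$ are $m$-close and $\alpha>1$, then $\int(dP'/dP)^\alpha\,dP\le e^{\alpha(\alpha-1)m^2/2}$.
\end{enumerate}

\noindent\textbf{(F2) Alexandrov's theorem} \citep[Section~6.4]{evans}. Let $F:\R^n\to\R$ be convex, and let $H$ be the density of the absolutely continuous part of $D^2F$. For almost every $x$,
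\[
F(x+h)=F(x)+\ip{\nabla F(x)}{h}+\tfrac12h^\top H(x)h+o(|h|^2).
\]

\noindent\textbf{(F3) Rank-one theorem} \citep{alberti}. For a map of locally bounded variation, the singular part of its derivative has a density of rank one, almost everywhere with respect to its total variation. We apply this to $\nabla F$, whose derivative is positive semidefinite.

\medskip
\noindent\textbf{(F4) Subgaussian comparison} \citep[Theorem~1.1]{vh}. There is a universal $K$ with the following property. If $\E e^{\ip{w}{Z}}\le e^{|w|^2/2}$ for all $w\in\R^n$, then $\E f(Z)\le\E f(Kg)$ for every convex $f:\R^n\to\R$. This result builds on \citet{talagrand} and \citet{liu}; see \citet{khribch} for an explicit constant.

\begin{lemma}[Regret of Gaussian noise]
\label{lem:gauss}
Let Assumption~\ref{as:growth} hold. For $S\succ0$, let $m_S$ be the measure $\tr(S\,D^2F)$. The rule $\hat a(y+\xi)$ with $\xi\sim N(0,S)$ has regret
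\begin{equation}
\label{eq:gaussregret}
r(y)=(\gamma_S*m_S)(y)-\frac12\int_0^1(\gamma_{tS}*m_S)(y)\,dt .
\end{equation}
If Assumption~\ref{as:density} also holds, then $\tau^{-2}R(G_\tau)\to\df/2$, and Algorithm~\ref{alg:main} satisfies
\[
\tau^{-2}R\to\frac{1}{2(1-\eta)}\int\rho\,\tr(M\Sigma)\,d\Delta F\qquad(\tau\to0).
\]
\end{lemma}

\begin{proof}
We have $\ell_{\hat a(y+\xi)}(y)=F(y+\xi)-\ip{\nabla F(y+\xi)}{\xi}$ almost surely. Gaussian integration by parts gives $\E\ip{\nabla F(y+\xi)}{\xi}=(\gamma_S*m_S)(y)$. The heat equation gives $\E F(y+\xi)-F(y)=\frac12\int_0^1(\gamma_{tS}*m_S)(y)\,dt$. Together these prove \eqref{eq:gaussregret}.

For Algorithm~\ref{alg:main}, apply \eqref{eq:gaussregret} conditionally on the pilot. A change of variables gives
\[
R=\frac{\tau^2}{1-\eta}\int\Bigl[A_1(z)-\frac12\int_0^1A_t(z)\,dt\Bigr]\Delta F(dz),
\]
where, with $y=z+\tau\sqrt t\,w$ and $x=y+\tau b\,\eta^{-1/2}w_0$,
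\[
A_t(z)=\iint\rho(y)\,\tr\bigl(M(z)\Sigma(x)\bigr)\,\gamma_{\Sigma(x)/(1-\eta)}(w)\,\gamma_I(w_0)\,dw\,dw_0 .
\]
The values of $\Sigma$ lie in a compact set of positive definite matrices. So the densities $\gamma_{\Sigma(x)/(1-\eta)}$ are bounded by a fixed multiple of one Gaussian density. By continuity, $A_t(z)\to\rho(z)\tr(M(z)\Sigma(z))$ as $\tau\to0$. For $\tau,t\le1$ we also have $\rho(y)\le C(1+|w|)^{n+1}(1+|z|)^{-n-1}$, and hence $A_t(z)\le C'(1+|z|)^{-n-1}$. This bound is $\Delta F$-integrable, and dominated convergence applies. For $G_\tau$, omit the pilot and take $\Sigma=I$ and $\eta=0$.
\end{proof}

\begin{lemma}[Stable outputs have subgaussian conditional means]
\label{lem:subg}
Let $Q$ be $\tau$-stable in the Euclidean norm. Fix $x\in\R^n$ and $s>0$, draw $a\sim Q_{x+sg}$, and put $Z=\E[g\mid a]$. Then $\E e^{\ip{w}{Z}}\le\exp\{s^2|w|^2/(2\tau^2)\}$ for all $w$.
\end{lemma}

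\begin{proof}
Let $P_h=\E\,Q_{x+sh+sg}$. By (F1)(ii), $P_0$ and $P_h$ are $(s|h|/\tau)$-close. The Gaussian change of measure and Jensen's inequality give
\[
\frac{dP_h}{dP_0}(a)=\E\bigl[e^{\ip{h}{g}-|h|^2/2}\mid a\bigr]\ge e^{\ip{h}{Z}-|h|^2/2}.
\]
Take $h=w/\alpha$, raise both sides to the power $\alpha>1$, and apply (F1)(iv):
\[
\log\E e^{\ip{w}{Z}}\le\frac{|w|^2}{2\alpha}+\Bigl(1-\frac1\alpha\Bigr)\frac{s^2|w|^2}{2\tau^2}.
\]
Let $\alpha\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Abernethy et al.(2014)]{abernethy} J. Abernethy, C. Lee, A. Sinha, and A. Tewari. Online linear optimization via smoothing. \emph{COLT}, 2014.
\bibitem[Alberti(1993)]{alberti} G. Alberti. Rank one property for derivatives of functions with bounded variation. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 123, 1993.
\bibitem[Breiman(1996)]{breiman} L. Breiman. Heuristics of instability and stabilization in model selection. \emph{Ann. Statist.}, 24, 1996.
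\bibitem[Chakraborty et al.(2026)]{chakraborty} A. Chakraborty, Y. Luo, and R. F. Barber. Stability and accuracy trade-offs in statistical estimation. arXiv:2601.11701, 2026.
\bibitem[Chaudhuri et al.(2011)]{chaudhuri} K. Chaudhuri, C. Monteleoni, and A. D. Sarwate. Differentially private empirical risk minimization. \emph{J. Mach. Learn. Res.}, 12, 2011.
\bibitem[Cohen et al.(2019)]{cohen} J. Cohen, E. Rosenfeld, and J. Z. Kolter. Certified adversarial robustness via randomized smoothing. \emph{ICML}, 2019.
\bibitem[Craig et al.(2026)]{craig} E. Craig, Y. Huang, and S. Panigrahi. Interpretable AI with local distillation. arXiv:2608.23538, 2026.
\bibitem[Dong et al.(2021)]{dsz} J. Dong, W. J. Su, and L. Zhang. A central limit theorem for differentially private query answering. \emph{NeurIPS}, 2021.
\bibitem[Dong et al.(2022)]{drs} J. Dong, A. Roth, and W. J. Su. Gaussian differential privacy. \emph{J. R. Stat. Soc. B}, 84, 2022.
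\bibitem[Edmonds et al.(2020)]{edmonds} A. Edmonds, A. Nikolov, and J. Ullman. The power of factorization mechanisms in local and central differential privacy. \emph{STOC}, 2020.
\bibitem[Efron(2004)]{efron} B. Efron. The estimation of prediction error: covariance penalties and cross-validation. \emph{J. Amer. Statist. Assoc.}, 99, 2004.
\bibitem[Ehm et al.(2016)]{ehm} W. Ehm, T. Gneiting, A. Jordan, and F. Kr\"uger. Of quantiles and expectiles: consistent scoring functions, Choquet representations and forecast rankings. \emph{J. R. Stat. Soc. B}, 78, 2016.
\bibitem[Epasto et al.(2020)]{epasto} A. Epasto, M. Mahdian, V. Mirrokni, and M. Zampetakis. Optimal approximation--smoothness tradeoffs for soft-max functions. \emph{NeurIPS}, 2020.
\bibitem[Evans and Gariepy(2015)]{evans} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. Revised edition, CRC Press, 2015.
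\bibitem[Fonseca and M\"uller(1993)]{fonseca} I. Fonseca and S. M\"uller. Relaxation of quasiconvex functionals in $BV(\Omega,\R^p)$ for integrands $f(x,u,\nabla u)$. \emph{Arch. Ration. Mech. Anal.}, 123, 1993.
\bibitem[Khribch and Ch\'erief-Abdellatif(2026)]{khribch} E. M. Khribch and B.-E. Ch\'erief-Abdellatif. Information, estimation and the sub-Gaussian comparison theorem. arXiv:2612.31552, 2026.
\bibitem[Liu(2025)]{liu} J. Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682, 2025.
\bibitem[Meinshausen and B\"uhlmann(2010)]{meinshausen} N. Meinshausen and P. B\"uhlmann. Stability selection. \emph{J. R. Stat. Soc. B}, 72, 2010.
\bibitem[Mikkelsen and Hansen(2018)]{mikkelsen} F. R. Mikkelsen and N. R. Hansen. Degrees of freedom for piecewise Lipschitz estimators. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54, 2018.
\bibitem[Nikolov and Tang(2023)]{nikolov} A. Nikolov and H. Tang. General Gaussian noise mechanisms and their optimality for unbiased mean estimation. arXiv:2301.13850, 2023.
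\bibitem[Peters et al.(2019)]{peters} B. Peters, V. Niculae, and A. F. T. Martins. Sparse sequence-to-sequence models. \emph{ACL}, 2019.
\bibitem[Soloff et al.(2024)]{soloff} J. A. Soloff, R. F. Barber, and R. Willett. Bagging provides assumption-free stability. \emph{J. Mach. Learn. Res.}, 25, 2024.
\bibitem[Talagrand(1987)]{talagrand} M. Talagrand. Regularity of Gaussian processes. \emph{Acta Math.}, 159, 1987.
\bibitem[Talwar et al.(2014)]{talwar} K. Talwar, A. Thakurta, and L. Zhang. Private empirical risk minimization beyond the worst case: the effect of the constraint set geometry. arXiv:1411.5417, 2014.
\bibitem[Tibshirani(2013)]{tib13} R. J. Tibshirani. The lasso problem and uniqueness. \emph{Electron. J. Stat.}, 7, 2013.
\bibitem[Tibshirani(2015)]{tib15} R. J. Tibshirani. Degrees of freedom and model search. \emph{Statist. Sinica}, 25, 2015.
\bibitem[Tibshirani and Taylor(2012)]{tt12} R. J. Tibshirani and J. Taylor. Degrees of freedom in lasso problems. \emph{Ann. Statist.}, 40, 2012.
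\bibitem[van Handel(2025)]{vh} R. van Handel. On the subgaussian comparison theorem. arXiv:2512.18588, 2025.
\bibitem[Wei et al.(2026)]{wei} Y. Wei, A. Bienstock, and A. Polychroniadou. Asymptotic optimality of the high-dimensional Gaussian mechanism and improved low-dimensional mechanisms for differential privacy. arXiv:2606.08681, 2026.
\bibitem[Xu et al.(2012)]{xu} H. Xu, C. Caramanis, and S. Mannor. Sparse algorithms are not stable: a no-free-lunch theorem. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 34, 2012.
\bibitem[Ye(1998)]{ye} J. Ye. On measuring and correcting the effects of data mining and model selection. \emph{J. Amer. Statist. Assoc.}, 93, 1998.
\end{thebibliography}

\end{document}
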